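# Exact bosons and the Luttinger parameter of a melting domain wall in the XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum generalized hydrodynamics predicts that a melting domain wall in the XXZ chain with $\Delta=\cos(\pi Q/P)$ is a Luttinger liquid with parameter $K=P^2/4$. We derive this parameter from the lattice dynamics. At every rational anisotropy, we show that the quasilocal charges obey exact bosonic commutation relations and that the melting state is a coherent state at all times. For $\Delta=\pm\cos(\pi/P)$, we obtain the charged moments of the reduced density matrix at large positive counting field, for every Rényi index and every ray inside the light cone. The leading term is the hydrodynamic spin transfer, and the next is the Luttinger liquid logarithm with $K=P^2/4$. A sharp Gaussian law for slow melting follows. At the other rational anisotropies we prove the corresponding lower bound.

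## 1 Introduction

Generalized hydrodynamics (GHD) describes transport in integrable chains at large scales [1]. Its quantum extension postulates a Luttinger liquid along the moving Fermi contour, and uses it to predict fluctuations and entanglement [2]. For free fermions this postulate can be checked against exact lattice formulas. With interactions, it has been tested mainly by numerical simulation.

The melting of a domain wall, reviewed by Scopa and Karevski [3], is the simplest test case. At $\Delta=0$ the profiles, the counting statistics and the charge-resolved entanglement are known [4–6]. For the interacting chain, Collura, De Luca and Viti solved the GHD equations [7]. Collura, De Luca, Calabrese and Dubail then predicted the fractal Luttinger parameter $K=P^2/4$ [8], on which the interacting results of Ref. [3] rest. Exact lattice calculations exist for the return amplitude [9] and for the leading particle [10]. Space-time duality gives the charged moments of integrable quenches at ballistic order [11], where $K$ is not visible. To our knowledge, $K$ has not been derived from the microscopic dynamics for any $\Delta\ne0$.

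Here we give such a derivation, with no hydrodynamic, field-theoretic or string hypothesis. Sec. 2 defines the problem and states the main result. Sec. 3 proves a lower bound through the counting statistics of the transferred spin. Sec. 4 constructs the bosons and proves the matching upper bound. Sec. 5 summarizes and lists what remains open.

## 2 The domain wall melting problem

We consider the infinite chain
$$
H=-\frac14\sum_j\left[\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta(\sigma^z_j\sigma^z_{j+1}-1)\right],\qquad \Delta=\cos\gamma,\quad \gamma=\frac{\pi Q}{P},
$$
with coprime integers $1\le Q<P$. We call up spins particles and down spins holes. The state $\psi_0$ has particles on the sites $j\le0$, and $\psi_t=e^{-itH}\psi_0$.

Cut the chain between the sites $x$ and $x+1$, and let $N$ be the number of particles to the right of the cut. The left part $A$ then contains $N+x$ holes. Its charged moments are
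$$
Z_p(\mu)=\operatorname{tr}\left[\rho_A(t)^p\,e^{-\mu N}\right],\qquad p>0 .
$$
They generate the charge-resolved Rényi entropies [12], and $Z_1$ is the full counting statistics of $N$.

Put $\zeta=x/t$ and $\zeta_0=\sin\gamma/\sin(\pi/P)$. Integrating the GHD magnetization $-\frac{P}{2\pi}\arcsin(\zeta/\zeta_0)$ predicts $N\simeq t\,h(\zeta)$, where
$$
h(\zeta)=\frac{P}{2\pi}\left[\sqrt{\zeta_0^2-\zeta^2}-\zeta_0\cos\frac\pi P-\zeta\Big(\frac\pi P-\arcsin\frac{\zeta}{\zeta_0}\Big)\right].\tag{1}
$$
At fixed small $\mu$, Luttinger liquid theory adds $\frac{K\mu^2}{4\pi^2p}\log t$ to $\log Z_p$ [8,12].

From now on $t$ is large and $\zeta$ stays in a compact subset of $(-\sin\gamma,\sin\gamma)$. The positive constants $c,C$ depend only on this subset, $\gamma$ and $p$.

**Theorem 1.** *Let $\Delta=\pm\cos(\pi/P)$ with $P\ge2$, and let $K=P^2/4$. Uniformly for $1\le\mu\le ct$,*
$$
\log Z_p(\mu)=-\mu\,t\,h(\zeta)+\frac{K}{4\pi^2p}\,\mu^2\log\frac t\mu+O(\mu^2+t\log t).\tag{2}
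$$
*For all other rational $\gamma/\pi$, Eq. (2) holds as a lower bound.*

The second term dominates the error when $\mu=t^\alpha$ with $1/2<\alpha<1$, so (2) determines $K$.

**Corollary.** *For $\Delta=\pm\cos(\pi/P)$ and $\sqrt t\,\log t\ll\delta\ll t$,*
$$
\log\operatorname{Prob}\big(N\le t\,h(\zeta)-\delta\big)=-(1+o(1))\,\frac{\pi^2\delta^2}{K\log(t/\delta)} .\tag{3}
$$

We begin with three reductions.

*Symmetries.* A staggered rotation followed by complex conjugation reverses $\Delta$. Reflection combined with spin flip exchanges $x$ and $-x$ and shifts $N$ by $x$, consistently with $h(-\zeta)=h(\zeta)+\zeta$. We therefore take $x\ge0$.

*Gauge.* Configurations are labelled by partitions $\lambda$, with $|\lambda|$ the total displacement of the particles. We multiply $\psi_t(\lambda)$ by $e^{-i\gamma|\lambda|}$, which is a product of on-site rotations. Set
$$
\tau=e^{2i\gamma},\qquad r=t\sin\gamma .
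$$
Then $-itH=r(\mathcal L+\frac12)$, where $\mathcal L$ generates the asymmetric exclusion process (ASEP) with complex rates $1/(1-\tau)$ to the right and $\tau/(1-\tau)$ to the left. This mapping is well known, see e.g. Ref. [10]. It gives $\psi_t(\lambda)=e^{r/2}\,\mathbb P_r(\lambda)$, with $\mathbb P_r$ the ASEP transition probability.

*Largest amplitude.* Both $N$ and the number of antiparallel bonds are $O(1+\sqrt{|\lambda|})$. Expanding $e^{-itH}$ therefore gives
$$
|\psi_t(\lambda)|\le\big(Ct/\sqrt{|\lambda|}\big)^{|\lambda|}\qquad\text{for }|\lambda|\ge Ct^2.\tag{4}
$$
For a large constant $B$, the range $|\lambda|>Bt^2$ is negligible in all the sums over $\lambda$ estimated below. Only $e^{O(t)}$ partitions remain.

Regard $\psi_t(\lambda)e^{-\mu N/2p}$ as a matrix across the cut. Its Schatten $2p$-norm is $Z_p^{1/2p}$. This is at least the largest entry, and at most the entrywise $\ell^{\min(2p,2)}$ norm. Hence
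$$
\log Z_p(\mu)=p\log M(\mu/p)+O(t),\qquad M(\mu)=\max_\lambda|\psi_t(\lambda)|^2e^{-\mu N(\lambda)} .\tag{5}
$$
It suffices to prove the estimate (2), with $p=1$, for $\log M(\mu)$.

## 3 Transport properties during the melting

In this section $Q$ is arbitrary. We bound $M$ from below.

### 3.1 Lattice description of the spin transfer

Let $\ell_k(y)=\sqrt{k!/(k+x)!}\;y^{x/2}e^{-y/2}L_k^{(x)}(y)$ be the orthonormal Laguerre functions. For $0<\tau<1$, Borodin and Olshanski [13] proved that the ASEP satisfies
$$
\mathbb E\prod_{i\ge0}(1-z\tau^{N+i})^{-1}=\mathbb E\prod_{k\in\mathcal X}(1-z\tau^k)^{-1},
$$
where $\mathcal X\subset\mathbb Z_{\ge0}$ is the determinantal process with kernel $\int_r^\infty\ell_k\ell_l$. (The arXiv version prints $i\ge1$; the case $r=0$ shows that the product starts at $i=0$.)

Multiplying by $\prod_{i\ge0}(1-z\tau^i)$ replaces $\mathcal X$ by its complement:
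$$
\sum_\lambda\mathbb P_r(\lambda)\prod_{i=0}^{N-1}(1-z\tau^i)=\det(1-zU).\tag{6}
$$
Here $U$ is the compression of $\sum_k\tau^k|\ell_k\rangle\langle\ell_k|$ to $L^2(0,r)$. By the Hille–Hardy formula its kernel is
$$
e^{-\frac{1+\tau}{2(1-\tau)}(y+y')}\sum_{j\ge0}\frac{\tau^j(yy')^{j+x/2}}{j!\,(j+x)!\,(1-\tau)^{2j+x+1}} .
$$
Both sides of (6) are holomorphic for $\tau\ne1$, so (6) holds at $\tau=e^{2i\gamma}$. There $\|U\|\le1$, and the rank-one terms with $j\ge Ct$ have total trace norm below one. The trace norm of $U$ is therefore $O(t)$.

Take $z=1-e^{-\nu}$ with $1\le\nu\le ct$. Every $P$-th factor of the product in (6) equals $e^{-\nu}$, and the others have modulus at most 2. Thus
$$
|\det(1-zU)|\le e^{Ct}\,M(2\nu/P)^{1/2}.\tag{7}
$$
On the other hand, $|\det(X+iY)|\ge\det X$ for $X>0$ and Hermitian $Y$. Hence
$$
|\det(1-zU)|\ge\prod_j(e^{-\nu}+z\,e_j),\tag{8}
$$
where the $e_j$ are the eigenvalues of the quadratic form
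$$
E(g)=\sum_{k\ge0}(1-\cos2\gamma k)\,|g_k|^2,\qquad g_k=\langle\ell_k|g\rangle,\quad g\in L^2(0,r).
$$
Small eigenvalues come from functions whose coefficients concentrate on multiples of $P$. We now count them.

### 3.2 Emergence of the hydrodynamic profile

Put $r_1=r+1$ and $k_0=(r_1-x)^2/4r_1$. Define a nonincreasing density $\theta$ by $\theta=1$ on $[0,k_0]$ and
$$
\cos\pi\theta(k)=\frac{2k+x-r_1}{2\sqrt{k(k+x)}}\qquad(k>k_0).
$$
Its Stieltjes transform is
$$
\int_0^\infty\frac{\theta(u)\,du}{k-u}=-\log\frac{r_1-x-2k+\sqrt{(r_1-x)^2-4r_1k}}{-2k},
$$
since both sides vanish at infinity and have the same jump across $[0,\infty)$. Consider the potential
$$
V(k)=\int_0^\infty\theta(u)\log\frac{|u-k|}{u+1}\,du+\frac12\int_0^x\log(k+u)\,du .
$$
The real part of the transform shows that $V$ decreases on $[0,k_0]$ and is constant on $[k_0,\infty)$.

Let $k_*$ solve $\theta(k_*)=1-1/P$. The level $\theta=1-\vartheta/\pi$ is reached at
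$$
2k+x=\frac{r_1-\cos\vartheta\sqrt{r_1^2-x^2\sin^2\vartheta}}{\sin^2\vartheta}=\frac{d}{d\vartheta}\left[\frac{\sqrt{r_1^2-x^2\sin^2\vartheta}-r_1\cos\vartheta}{\sin\vartheta}+x\arcsin\frac{x\sin\vartheta}{r_1}\right].
$$
Integrating over $0<\vartheta<\pi/P$ gives the GHD profile (1):
$$
\int_0^{k_*}\Big(\theta-1+\frac1P\Big)dk=\frac1\pi\int_0^{\pi/P}k\,d\vartheta=\frac{t\,h(\zeta)}P+O(1).\tag{9}
$$

### 3.3 Logarithmic correction

**Lemma 1.** *For $1\le\nu\le ct$, the number of $e_j$ below $t^{-C}e^{-\nu}$ is at most*
$$
\mathcal N(\nu)=\frac{t\,h(\zeta)}P-\frac{\nu}{4\pi^2}\log\frac t\nu+C\nu .
$$

*Proof.* **Deforming the density.** Let $\tilde\theta$ be obtained from $\theta$ by adding $\nu/[2\pi^2(k-k_*)]$ on the set $B\sqrt{\nu t}<|k-k_*|<t/B$. Near $k_*$ the slope of $\theta$ is negative and of order $1/t$. So, for a large constant $B$, $\tilde\theta$ lies between $\theta$ and $1-1/P$.

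The integral (9) decreases by $\frac\nu{4\pi^2}\log\frac t\nu+O(\nu)$. Up to an additive constant, the new potential $\tilde V$ differs from $V$ by at most
$$
\frac{\nu}{2\pi^2}\int_0^\infty\log\left|\frac{u+1}{u-1}\right|\frac{du}u=\frac\nu4 .
$$

**Choosing nodes.** Choose $S\subset\mathbb Z_{\ge0}$ with counting function $\int_0^k\tilde\theta+O(1)$, as follows. It contains all integers up to $k_0$, all non-multiples of $P$ up to $k_*$, and no multiple of $P$ beyond $k_*$. It then contains at most $\mathcal N(\nu)$ multiples of $P$. Set
$$
\Lambda(k)=\prod_{j\in S}\frac{j-k}{j+1},\qquad \Omega(k)=\sqrt{(k+x)!/k!}\,.
$$
Summation by parts gives $\log|\Lambda\Omega|=\tilde V+O(\log(k+t))$ at integers outside $S$. The same holds for $\log|\Lambda'\Omega|$ on $S$.

Add to $S$ a sufficiently large fixed number of non-multiples of $P$ from $[t^2,2t^2]$. These make $|\Lambda'\Omega|$ grow like a fixed high power at large nodes. The properties of $V$ then give
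$$
\left|\frac{\Lambda(k)\Omega(k)}{\Lambda'(j)\Omega(j)}\right|\le\frac{t^Ce^{\nu/2}}{j+1}\qquad\text{for } j\in S\text{ and integers }k\notin S,\ 0\le k\le4r.\tag{10}
$$

**Interpolating.** For $g\in L^2(0,r)$ we have $g_k=\Omega(k)G(k)$, where
$$
G(k)=\frac1{x!}\int_0^ry^{x/2}e^{-y/2}\,{}_1F_1(-k;x+1;y)\,g(y)\,dy .
$$
This function is entire, and its power series gives $\log|G(k)|\le(2\sqrt r+o(1))\sqrt{|k|}$. We claim that
$$
\frac{G(k)}{\Lambda(k)}=\sum_{j\in S}\frac{G(j)}{\Lambda'(j)(k-j)} .\tag{11}
$$
The series converges by (10), and the difference of the two sides is entire of order at most $1/2$. The counting function of $S$ is asymptotic to $\frac2\pi\sqrt{r_1k}$, so $\log|\Lambda(k)|\sim2\sqrt{r_1}\operatorname{Re}\sqrt{-k}$ away from the positive axis. Since $r_1>r$, the difference tends to zero in a narrow sector around the negative axis. The Phragmén–Lindelöf principle in the complementary sector proves (11).

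Now impose $g_j=0$ at the multiples of $P$ in $S$. Eqs. (10) and (11) give $|g_k|^2\le t^Ce^\nu E(g)$ for all multiples $k\le4r$. For larger $k$ we use the Laguerre recurrence:
$$
\sum_k\left|\sqrt{k+x+1}\,g_k-\sqrt{k+1}\,g_{k+1}\right|^2=\int_0^r y\,|g|^2\,dy\le r\|g\|^2 .
$$
It shows that the multiples $k>4r$ carry weight at most $\frac12\|g\|^2+CE(g)$. The non-multiples carry at most $CE(g)$. Thus $\|g\|^2\le t^Ce^\nu E(g)$ on a subspace of codimension at most $\mathcal N(\nu)$, and the min–max principle concludes. ∎

The trace norm bound gives $\sum_j|1-e_j|\le Ct$. The factors with $e_j\ge1/2$ in (8) therefore multiply to at least $e^{-Ct}$. There are $O(t)$ other factors, each at least $\max(e^{-\nu},e_j/2)$. By Lemma 1,
$$
\log|\det(1-zU)|\ge-\int_1^\nu\mathcal N(\nu')\,d\nu'-Ct\log t\ge-\frac{\nu\,th}P+\frac{\nu^2}{8\pi^2}\log\frac t\nu-C(\nu^2+t\log t).
$$
With $\nu=P\mu/2$, Eq. (7) yields
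$$
\log M(\mu)\ge-\mu\,th+\frac{K\mu^2}{4\pi^2}\log\frac t\mu-C(\mu^2+t\log t).\tag{12}
$$
For bounded $\mu$ this follows from the monotonicity of $M$. The lower bound in Theorem 1 is proved.

## 4 Quantum description and charged moments

At $\Delta=0$, the melting state is a coherent state of the boson of the boson–fermion correspondence. We show that such a boson survives the interaction. It is built from the quasilocal charges of Prosen and Ilievski [14,15].

### 4.1 Conserved charges

A carrier crosses the chain from right to left with a load of $k\ge0$ particles. At each site it acts with the higher-spin vertex weights [16]:

| Site | Load unchanged | Load changed |
|---|---|---|
| empty | $\dfrac{1+s\tau^k}{1+s}$ | deposit: $\dfrac{s(1-\tau^k)}{1+s}$ |
| occupied | $\dfrac{s+b\tau^k}{1+s}$ | pick up: $\dfrac{1-b\tau^k}{1+s}$ |

A load $P$ can never be discharged, so we restrict to $k<P$. We use two known facts.

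**(i) Commutativity.** On a ring whose length is a multiple of $2P$, let $\mathbb V(s,b)$ be the sum over periodic load paths. Up to our gauge and a factor depending only on the particle number, it is the transfer matrix $V(\varphi,j)$ of Ref. [15], with $b=\tau^{-2j}$ and $s=-e^{-2i\varphi}\tau^{-j}$. These matrices commute with $H$, with one another and with their transposes [15, Sec. 4]. In the original gauge the family is closed under complex conjugation, so they also commute with their adjoints.

**(ii) Fusion.** For $n$ particles on the line, let $\mathbb T(s,s')$ be the sum over load paths that vanish at both ends, with $b=s/s'$. For generic $\tau$, fusion [16] gives $\mathbb T(s,\tau^Js)=\prod_{i<J}\mathbb T(\tau^is,\tau^{i+1}s)$. Particles move only to the left, so all matrix elements are finite sums, rational in the parameters. It follows that, for all $\tau$,
$$
\mathbb T(s,s')\,\mathbb T(s',s'')=\mathbb T(s,s'').\tag{13}
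$$

Let $\Sigma=\{s\ne0:|\arg s|<\pi/P\}$ and $\varrho=s/(1+s)$. An *excursion* starts with a pick-up at load zero, given weight $1-\varrho$. It continues with the weights at $b=1$ until the load first returns to zero. Define $a(s)$ as the sum over all excursions. On $n$ particles,
$$
-\partial_b\mathbb T\big|_{b=1}=a(s)-(1-\varrho)\,n .\tag{14}
$$
Reading excursions backwards shows that reflection combined with spin flip maps $a(s)$ to $a(1/s)$.

For $s\in\Sigma$, $b=1$ and $0<k<P$, both "unchanged" weights have modulus below one. The load is monotone along a fully polarized stretch. Crossing such a stretch with nonzero load therefore has total weight exponentially small in its length. For empty stretches this holds for every $b$. Consequently the $\mathbb T(s,s')$ with $s\in\Sigma$ are bounded on $n$ particles, and (i) passes to the infinite line. These operators generate a commutative C\*-algebra.

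The next lemma is a version of the Baxter factorization of Ref. [17].

**Lemma 2.** *Each character $\chi$ of this algebra satisfies*
$$
\chi(a(s))=\sum_{j=1}^n\Big(\frac{s}{s-w_j}-\varrho\Big)
$$
*for some roots $w_j\in(\mathbb C\cup\{\infty\})\setminus\Sigma$.*

*Proof.* The function $\mathcal B(s')=\chi(\mathbb T(1,s'))$ is a polynomial of degree at most $n$ in $1/s'$. By (13), $\mathcal B(s)\,\chi(\mathbb T(s,s'))=\mathcal B(s')$ for $s\in\Sigma$. Taking $s'=1$ shows that $\mathcal B$ has no zero in $\Sigma$. Let the $w_j$ be the zeros of $s^n\mathcal B(s)$, with missing zeros placed at infinity, and use (14). ∎

### 4.2 Exact bosonization

We now let $a(s)$ act on domain wall configurations.

**Theorem 2.** *For every rational $\gamma/\pi$ and all $s,s'\in\Sigma$, the operators $a(s)$ commute and*
$$
[a(s),a(s')^\dagger]=\kappa\Big(\log\frac{s}{\bar s'}\Big),\qquad \kappa(u)=\frac1{4\sinh^2(u/2)}-\frac{P^2}{4\sinh^2(Pu/2)},\tag{15}
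$$
*on vectors for which all moments of $N$ are finite. At every time,*
$$
a(s)\,\psi_t=t\sin\gamma\,\frac{s}{(1+s)^2}\,\psi_t .\tag{16}
$$

*Proof.* **The commutators are scalars.** Place a configuration on a large ring with a second, distant wall. By (14) and the exponential decay, $-\partial_b\mathbb V|_{b=1}$ acts as a constant plus a sum of two operators, one at each wall, up to an error that vanishes in norm. The same holds for its adjoint and for $H$. By (i), the commutators at the two walls add up to zero. Each is therefore a scalar, as a form on finitely supported vectors. We evaluate these scalars on $\psi_0$, using $a(s)\psi_0=0$.

The one-step excursion gives $[a(s),-iH]=\sin\gamma\,\varrho(1-\varrho)$. Likewise $[a(s),a(s')]=0$.

For (15), take a configuration with $k$ particles to the right of the origin. It returns to $\psi_0$ by a unique excursion. The weight is
$$
[\varrho(1-\varrho)]^k\prod_{j<k}(1-\tau^j)\prod_{j\le k}(1-\tau^j)\Big(\frac{1+s\tau^j}{1+s}\Big)^{d_j}\Big(\frac{s+\tau^j}{1+s}\Big)^{d'_j},
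$$
where $d_j,d'_j\ge0$ count the empty and the occupied sites passed with load $j$.

Multiply by the conjugate weight at $s'$ and sum the geometric series. With $\xi=2\cosh u$, $u=\log(s/\bar s')$ and $\xi_j=\tau^j+\tau^{-j}$, the result is
$$
\kappa_k=\frac{\prod_{j<k}(2-\xi_j)}{\prod_{j\le k}(\xi-\xi_j)}=\frac{\Pi_{k-1}-\Pi_k}{\xi-2},\qquad \Pi_k=\prod_{j=1}^k\frac{2-\xi_j}{\xi-\xi_j}.
$$
The sum over $1\le k<P$ telescopes. Since $\Pi_{P-1}=P^2(\xi-2)/(2\cosh Pu-2)$, it equals $\kappa(u)$.

**Splitting at the cut.** Write
$$
a=a_L+a_R+a_\times,\qquad a_\times=\sum_{k=1}^{P-1}Y^L_k\otimes Y^R_k .
$$
Here $a_L$ and $a_R$ contain the excursions confined to one side. The term $k$ of $a_\times$ contains those that cross the cut with load $k$.

Take $s'=s$, and let $\phi$ be a finitely supported state of the right half. The commutator vanishes on $|{\Downarrow}\rangle\otimes\phi$, which has finitely many particles. It equals $\kappa$ on $|{\Uparrow}\rangle\otimes\phi$. These two statements read
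$$
\|a_R^\dagger\phi\|^2-\|a_R\phi\|^2=\sum_k\|Y^L_k{\Downarrow}\|^2\,\|Y^R_k\phi\|^2=\kappa\|\phi\|^2-\sum_k\|Y_k^{L\dagger}{\Uparrow}\|^2\,\|Y_k^{R\dagger}\phi\|^2 .
$$
The middle expression is nonnegative, so $\|Y^R_k\|^2\le\kappa/\|Y_k^{L\dagger}{\Uparrow}\|^2$. Symmetrically, $\|Y^L_k\|^2\le\kappa/\|Y_k^{R\dagger}{\Downarrow}\|^2$. The product of the two denominators is $\kappa_k$, which is at least $c$ because $0<\xi-\xi_j\le4$. Therefore
$$
\|a_\times(s)\|\le C\kappa\le\frac{C}{(\pi/P-|\arg s|)^2},\tag{17}
$$
uniformly in the particle number and in $|s|$.

**Domains.** The operator $a_R(s)$ is a compression of the $N$-particle operator of Lemma 2. Similarly, $a_L(s)$ is a compression of the $(N+x)$-particle operator $a(1/s)$. So $a$, $a^\dagger$ and $H$ are bounded by a multiple of $N+x+1$, and they change $N$ by less than $P$. The commutation relations extend to all vectors with finite moments of $N$. By (4) these include $\psi_t$. Differentiating $e^{itH}a(s)\psi_t$ in time gives (16). ∎

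### 4.3 Case $\gamma=\pi/P$: the two largest strings

From now on $Q=1$. Write $w=-e^{y+i\gamma m}$, so that the complement of $\Sigma$ is $|m|\le P-1$ and multiplication by $\tau$ adds 2 to $m$. Consider functions
$$
F(w)=\text{const}+\int f(u)\,\frac{e^u}{e^u-w}\,du,
$$
where $\hat f(\omega)=\int f(u)e^{-i\omega u}du$ and its derivatives have Gaussian decay. Put $R_m(y)=\operatorname{Re}F(-e^{y+i\gamma m})$ and
$$
S_1=R_{P-1},\qquad S_2=R_{-(P-1)}+R_{-(P-3)}+\dots+R_{P-3}.
$$
In Bethe ansatz language, $S_1$ and $S_2$ are the values of the charge on the two largest strings. They control the whole spectrum.

**Lemma 3.** *If $S_1\ge0$ and $S_2\ge0$, then $\operatorname{Re}\sum_jF(w_j)\ge0$ for every character.*

*Proof.* **Constraints on the roots.** In $\mathbb T(u,\tau u)$ the load is at most one. This operator continues analytically to the half-plane $|1+\tau u|<|1+u|$, that is, $-P-1<m<-1$. On the ray $u=-\xi/\tau$ with $\xi>0$, which is $m=-2$, rescale the load by $\sqrt\xi$. The nontrivial block of the vertex becomes
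$$
\frac1{\tau-\xi}\begin{pmatrix}1-\xi&\sqrt\xi\,(\tau-1)\\ \sqrt\xi\,(\tau-1)&\tau(1-\xi)\end{pmatrix},
$$
which is unitary. So $\mathbb T(u,\tau u)$ is an isometry on this ray. Hence $\mathcal B(\tau u)/\mathcal B(u)$ has no pole in the half-plane and has modulus one on $m=-2$.

Let $W$ be the multiset of finite nonzero roots. The signed multiset $W-W/\tau$ has no positive part in the half-plane, and is odd under $m\to-4-m$. Let $W'$ be the image of $W$ under $m\to-2-m$. The oddness says that $W-W'$ is invariant under $\tau$.

A $\tau$-orbit on which $m$ is not congruent to $P-1$ modulo 2 meets both $\Sigma$ and its mirror image. It can lie neither in $W$ nor in $W'$, so its coefficient in $W-W'$ is zero. The other orbits are mirror symmetric, so their coefficients vanish too. Thus $W=W'$.

Consequently $W$ consists of roots on the ray $m=P-1$ and of a part $W_2$ in $-(P-1)\le m\le P-3$, symmetric about $m=-1$. The former contribute values of $S_1$, and roots at $0$ or $\infty$ contribute limits of $S_1$. It remains to treat $W_2$.

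**Maximum principle.** Put $g_m=R_m+R_{-2-m}$, so that $\hat g_m=\hat g_{-1}\cosh\gamma\omega(m+1)$. Define a bounded harmonic function by
$$
\hat{\mathcal G}_m=\hat g_{-1}\,\frac{\sinh\gamma\omega(m+2)}{2\sinh\gamma\omega}.
$$
It is odd about $m=-2$ and satisfies $\mathcal G_m-\mathcal G_{m-2}=g_m$. Telescoping gives $\mathcal G_{P-3}=S_2$. By the maximum principle, $\mathcal G\ge0$ for $-2\le m\le P-3$. Finally,
$$
2\operatorname{Re}\sum_{W_2}F=\sum_{W_2}g=\sum_{W_2}\mathcal G-\sum_{W_2/\tau}\mathcal G .
$$
After cancellation, the points with a plus sign lie in $m\ge-1$, where $\mathcal G\ge0$. The points with a minus sign are their mirror images, where $\mathcal G\le0$. ∎

### 4.4 Asymptotic results

We now choose one boson mode, $a_f=\int f(u)\,a(e^u)\,du$, adapted to the cut. Let
$$
T(y)=\frac1{2\pi}\frac{\sin2\gamma}{\cosh y-\cos2\gamma},\qquad \hat T(\omega)=\frac{\sinh(\pi-2\gamma)\omega}{\sinh\pi\omega},\qquad \beta(y)=P\int_{|y|}^\infty T .
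$$
Then $0\le\beta\le(P-2)/2$, and $\hat\beta$ and its derivative are $O((1+\omega^2)^{-1})$. For small $\varepsilon>0$ and a real $u_*$ fixed below, take $f=f_1+if_2$ with real $f_1,f_2$ given by
$$
\big(\hat f_1,\hat f_2\big)=e^{-i\omega u_*-\varepsilon^2\omega^2/2}\left(\frac{\sinh\gamma\omega}{\gamma\omega},\;-\frac{\hat\beta(\omega)\sinh\pi\omega}{2\pi\sinh(\pi-\gamma)\omega}\right).
$$
Define $F$ from $f$ with zero additive constant. We need three estimates.

**Numerical range.** For $\omega\neq0$,
$$
\hat R_m=\frac{\pi}{\sinh\pi\omega}\big[i\cosh(\gamma m\omega)\,\hat f_1+\sinh(\gamma m\omega)\,\hat f_2\big],
$$
and $R_m\to0$ as $y\to+\infty$. Write $R_\pm=R_{\pm(P-1)}$ and $R_{\rm tot}=S_1+S_2$. Measure $y$ from $u_*$. Before convolution with the Gaussian of width $\varepsilon$, the formula gives
$$
R_{\rm tot}=P\,\mathbf 1_{y<0},\qquad R_++R_-=R_{\rm tot}-T*R_{\rm tot},\qquad R_--R_+=\beta .
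$$
Solving these equations, we find the pairs $(S_1,S_2)$ for two functions, with $y$ referring to the argument of $F$:

| Function | $y<0$ | $y>0$ |
|---|---|---|
| $1-F(w)$ | $(0,\,0)$ | $(1+\beta,\;P-1-\beta)$ |
| $F(1/w)$ | $(1+\beta,\;P-1-\beta)$ | $(0,\,0)$ |

The nonzero entries play the role of the dressed magnetizations of Ref. [8]. Both equal $P/2$ at $y=0$. All entries are nonnegative, and Gaussian convolution preserves this.

By Lemma 2, the right and left parts of $a_f$ are compressions of normal operators with spectral values
$$
\sum_{j=1}^{N}\big[F(w_j)-F(-1)\big]\qquad\text{and}\qquad\sum_{j=1}^{N+x}\big[F(-1)-F(1/w_j)\big].
$$
By Lemma 3, their real parts add up to at most $N+x\operatorname{Re}F(-1)$.

For the crossing part, write $\hat f=2\cosh((\gamma-\varepsilon)\omega)\,\hat f_0$. The function $e^{i\omega u_*}\hat f_0$ and its derivative are $O((1+|\omega|)^{-1})$, uniformly in $\varepsilon$. Hence $\|f_0\|_1\le C$. Shifting contours gives
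$$
\int f(u)\,a_\times(e^u)\,du=\sum_\pm\int f_0(u)\,a_\times\big(e^{u\pm i(\gamma-\varepsilon)}\big)\,du,
$$
whose norm is at most $C\varepsilon^{-2}$ by (17). So on the subspace $\mathcal V_n=\{N\le n\}$,
$$
\operatorname{Re}a_f\le n+x\operatorname{Re}F(-1)+C\varepsilon^{-2}=:D_n .\tag{18}
$$

**Eigenvalue.** By (16), $a_f\psi_t=\alpha\psi_t$, with
$$
\operatorname{Re}\alpha-x\operatorname{Re}F(-1)=\int f_1(u)\,[\,r\varrho(1-\varrho)-x\varrho\,]\,du .
$$
The multiplier $\sinh(\gamma\omega)/\gamma\omega$ averages over imaginary shifts in $[-\gamma,\gamma]$. The integral is therefore the Gaussian average, around $u_*$, of
$$
\Phi(u)=\frac1{2\gamma}\big[t(\cos q-\cos\gamma)-x(\gamma-q)\big],\qquad q=\gamma-2\arg(1+e^{u+i\gamma}).
$$
Choose $u_*$ so that $\sin q=\zeta$. Then $\Phi(u_*)=t\,h(\zeta)$ and $\Phi'(u_*)=0$. Since $|\Phi''|\le Ct$,
$$
\operatorname{Re}\alpha-D_n\ge t\,h(\zeta)-n-\eta,\qquad \eta=C(t\varepsilon^2+\varepsilon^{-2}).\tag{19}
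$$

**Commutator.** The Fourier transform of (15) is $\hat\kappa=\pi\omega(\coth\gamma\omega-\coth\pi\omega)$. The part $f_2$ contributes $O(1)$ to $\sigma^2:=[a_f,a_f^\dagger]$. The part $f_1$ gives
$$
\sigma^2=\frac1{2\gamma^2}\int\frac{\sinh\gamma\omega\,\sinh(\pi-\gamma)\omega}{\omega\sinh\pi\omega}\,e^{-\varepsilon^2\omega^2}d\omega+O(1)=\frac{2K}{\pi^2}\log\frac1\varepsilon+O(1).\tag{20}
$$

**Conclusion of the proof.** The operator $a_f$ is bounded on $\mathcal V_n$ and preserves it. By (18), $\|e^{va_f}\phi\|\le e^{vD_n}\|\phi\|$ for $\phi\in\mathcal V_n$ and $v\ge0$. By Theorem 2, the series for $e^{-va_f^\dagger}\psi_t$ converges and has norm $e^{v^2\sigma^2/2-v\operatorname{Re}\alpha}$. For a unit vector $\phi\in\mathcal V_n$, therefore,
$$
|\langle\phi|\psi_t\rangle|=\big|\langle e^{va_f}\phi\,|\,e^{-va_f^\dagger}\psi_t\rangle\big|\le e^{v^2\sigma^2/2-v(\operatorname{Re}\alpha-D_n)} .
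$$
Maximize over $\phi$, square, and set $v=\mu/2$. By (19),
$$
e^{-\mu n}\operatorname{Prob}(N\le n)\le\exp\big(-\mu\,th+\mu\eta+\mu^2\sigma^2/4\big)\qquad\text{for every }n .
$$
With $\varepsilon^2=\mu/t$, Eq. (20) gives
$$
\log M(\mu)\le-\mu\,th+\frac{K\mu^2}{4\pi^2}\log\frac t\mu+C(\mu^2+t).
$$
Together with (12) and (5), this proves Theorem 1. ∎

For the corollary, put $L=\log(t/\delta)$ and $\mu=v\delta/L$ with $v>0$ fixed. Theorem 1 gives
$$
\frac{L}{\delta^2}\log\big\langle e^{-\mu(N-th)}\big\rangle\longrightarrow\frac{Kv^2}{4\pi^2}.
$$
The one-sided Gärtner–Ellis theorem [18] then yields (3). ∎

## 5 Summary and concluding remarks

At every rational anisotropy, the melting domain wall is exactly a coherent state of the bosons (15). For $\Delta=\pm\cos(\pi/P)$, two independent arguments gave matching bounds on the charged moments. One uses the ASEP determinant, and the other uses the bosons. Each produces both the GHD profile and the value $K=P^2/4$, which for $P\ge3$ had been predictions of an effective theory. The result includes the anisotropies $\gamma=\pi/3$ and $\pi/4$ simulated in Ref. [3].

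Theorem 1 has three limits. It concerns large positive $\mu$, that is, melting slower than the hydrodynamic value. Its error is too large to give the variance of $N$ or the $\frac16\log t$ growth of the total entropy, both of which require $\mu$ near zero. Finally, for $1<Q<P-1$ only the lower bound is proved, because Lemma 3 uses $\gamma=\pi/P$. Theorem 2 holds at all of these anisotropies and at all times, so it is a natural starting point for the remaining questions.
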